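# A short variational proof of the spectral gap for random covers of noncompact surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moy proved that a random cover of a noncompact, geometrically finite surface $X$ of pinched negative curvature has, with high probability, no new spectrum below $\lambda_0(\widetilde X)-\varepsilon$. We give a short proof. As in the earlier proofs, the probabilistic input is the Bordenave–Collins theorem on random permutation matrices. The heat kernel and parametrix estimates are replaced by the Leibniz rule, the Cauchy–Schwarz inequality and Rellich's lemma. No curvature assumption is needed.

## 1. Introduction

Let $X=\Gamma\backslash\widetilde X$ be a complete, connected, noncompact Riemannian surface without boundary, with universal cover $\widetilde X$ and finitely generated fundamental group $\Gamma$. By the classification of surfaces, $\Gamma$ is free of finite rank, and there is a nonempty compact set $K_0\subset X$ whose complement is a finite disjoint union of open annuli.

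Choose $\phi\in\operatorname{Hom}(\Gamma,\mathbf S_n)$ uniformly at random. It defines the degree-$n$ Riemannian cover
$$X_\phi=\Gamma\backslash(\widetilde X\times\{1,\dots,n\}),\qquad \gamma(x,j)=(\gamma x,\phi(\gamma)j).$$
Let $\lambda_0=\lambda_0(\widetilde X)$ be the bottom of the $L^2$-spectrum of the nonnegative Laplacian on $\widetilde X$. We write *w.h.p.* for "with probability tending to $1$ as $n\to\infty$".

**Theorem 1.** *For every $\varepsilon>0$, w.h.p.*
$$\sigma(\Delta_{X_\phi})\cap[0,\lambda_0-\varepsilon]=\sigma(\Delta_X)\cap[0,\lambda_0-\varepsilon],$$
*with the same multiplicities on both sides.*

A geometrically finite surface with curvature in $[-b^2,-1]$ has finitely generated fundamental group [Bo, Proposition 5.5.1]. So Theorem 1 contains Moy's theorem [Mo, Theorem 1.1].

### Previous results

- **Hide and Magee** [HM] proved Theorem 1 for finite-area hyperbolic surfaces. They patch a cusp parametrix to an interior parametrix built from the explicit resolvent of the hyperbolic plane.
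- **Moy** [Mo] proved it for geometrically finite surfaces of pinched negative curvature, by truncating the heat operator. The proof uses the Li–Yau Harnack inequality, Takeda's inequality, injectivity radius and comparison estimates, the parabolic maximum principle, and theorems of Donnelly–Li and Ballmann–Polymerakis on the essential spectrum.
- **Ballmann, Mondal and Polymerakis** [BMP] proved it for curvature bounded below, as a case of a theorem on manifolds with Ricci curvature bounded below. They avoid heat kernel asymptotics. Instead they construct interior and end parametrices, using Green's functions, the Cheng–Yau gradient estimate and Cheeger–Colding cutoff functions. This is the most general previous result I know.

For compact bases there is also the heat kernel argument of Hide, Moy and Naud [HMN], and Magee's short induction argument for cocompact lattices [Ma, §3.1]. Neither treats noncompact ends.

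### What is new

The three proofs for noncompact surfaces approximate a nonlocal operator, the resolvent or the heat operator, by one of finite range. Most of their work goes into controlling the errors, and that is where curvature enters.

We work with the Dirichlet energy, which is already local. Take an arbitrary vector-valued function $u$ on a bounded part of $\widetilde X$, and glue its translates with a partition of unity. The Leibniz rule produces one error term $Du$. This term contains no derivative of $u$, and it vanishes when $u$ is the restriction of an equivariant function supported over the region of interest. Using $Du$ as a penalty turns the desired bound into an inequality for a finite sum with compact coefficients. The Bordenave–Collins theorem applies to such sums.

This argument, in §3, is the new step. It involves no integral kernel and no differential equation. It also removes the curvature hypotheses of [Mo] and [BMP], in every dimension (§5).

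The other ingredients are known, and we include their short proofs. Applying strong convergence with compact operator coefficients is the idea of [HM]. Lemma 2 is a form of standard matrix amplification (compare [Ma, Proposition 3.3]). Lemma 4 is a Følner cutoff argument, as in Brooks [Br]. Identity (9) is the IMS localization formula (see [Si]).

### The probabilistic input

Let $\rho_n$ be the unitary representation of $\Gamma$ on $\{v\in\mathbb C^n:\sum_j v_j=0\}$ in which $\gamma$ permutes the coordinates by $\phi(\gamma)$. Let $\operatorname{reg}$ be the left regular representation on $\ell^2(\Gamma)$, so that $\operatorname{reg}(\gamma)e_g=e_{\gamma g}$.

**Theorem** (Bordenave–Collins [BC, Theorem 3]; another proof is in [CGTV]). *Let $\Gamma$ be free of finite rank. For every $z\in\mathbb C[\Gamma]$ and $\delta>0$,*
$$\|\rho_n(z)\|\le\|\operatorname{reg}(z)\|+\delta\qquad\text{w.h.p.}\tag{SC}$$

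In rank $0$ this is trivial. In rank $1$ it holds for every unitary representation, since the spectrum of the bilateral shift is the whole unit circle.

This statement about random matrices is also the input in [HM], [Mo] and [BMP]. It is the only result beyond textbook material used to prove Theorem 1.

## 2. Preliminaries

### Reduction to an energy inequality

The only property of $\lambda_0$ that we use is the Rayleigh inequality
$$\lambda_0\int_{\widetilde X}|h|^2\le\int_{\widetilde X}|dh|^2\qquad\text{for compactly supported }h\in H^1(\widetilde X).\tag{1}$$
Summing over coordinates gives the same inequality for vector-valued $h$.

Let $\rho$ be a unitary representation of $\Gamma$ on a Hilbert space $V$. Let $T_\gamma=(\gamma^{-1})^*$ denote translation of functions and $1$-forms on $\widetilde X$. A $V$-valued function or $1$-form $w$ is *equivariant* if $\rho(\gamma)T_\gamma w=w$ for all $\gamma$. Its pointwise norm then descends to $X$, and we put
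$$\|w\|_X^2=\int_X|w|^2.$$
For finite-dimensional $\rho$, a *test section* is a locally Lipschitz equivariant function $f:\widetilde X\to V$ such that $|f|$ has compact support in $X$. By the support of $f$ we mean this subset of $X$.

Averaging over the fibres of $X_\phi\to X$ is an orthogonal projection on $L^2(X_\phi)$. It preserves the core $C_c^\infty(X_\phi)$ of the Laplacian and commutes with the Laplacian there. Hence
$$\Delta_{X_\phi}\cong\Delta_X\oplus\Delta_{\rm new},$$
and the functions $F\in C_c^\infty(X_\phi)$ with zero fibre averages form a core for $\Delta_{\rm new}$. For such an $F$, the map $f(x)=(F(x,j))_{j=1}^n$ is a test section of $\rho_n$ with the same $L^2$ norm and the same energy.

It therefore suffices to prove that, for every $\varepsilon>0$, w.h.p.
$$\|df\|_X^2\ge(\lambda_0-2\varepsilon)\|f\|_X^2\qquad\text{for all test sections }f\text{ of }\rho_n.\tag{2}$$
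Indeed, (2) with $\varepsilon/3$ in place of $\varepsilon$ shows that $\Delta_{\rm new}$ has no spectrum in $[0,\lambda_0-\varepsilon]$. The direct sum decomposition then gives Theorem 1, including multiplicities.

### Compact coefficients

**Lemma 2.** *Let $(a_\gamma)_{\gamma\in\Gamma}$ be compact operators on a Hilbert space $H$, all but finitely many of them zero, with $a_\gamma^*=a_{\gamma^{-1}}$. Put $A(\rho)=\sum_\gamma a_\gamma\otimes\rho(\gamma)$. If $A(\operatorname{reg})\le1$, then for every $\delta>0$, w.h.p. $A(\rho_n)\le1+\delta$.*

*Proof.* By compactness there is an orthogonal projection $p$, of finite rank $k\ge 1$, with $\sum_\gamma\|a_\gamma-pa_\gamma p\|\le\delta/2$. Regard $B=\sum_\gamma pa_\gamma p\otimes\gamma$ as a self-adjoint $k\times k$ matrix over $\mathbb C[\Gamma]$. Then $B(\operatorname{reg})\le1$, and it suffices to show that $B(\rho_n)\le1+\delta/2$ w.h.p.

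Approximating $\sqrt{1-t}$, choose a real polynomial $q$ with $|1-t-q(t)^2|<\delta/(2k)$ on the spectrum of $B(\operatorname{reg})$. Put $Z=1-B-q(B)^2$. Then $Z(\operatorname{reg})$, and hence each of its $k^2$ entries, has norm less than $\delta/(2k)$. By (SC), w.h.p. the same holds for every entry of $Z(\rho_n)$. In that case $\|Z(\rho_n)\|\le\delta/2$, and
$$B(\rho_n)=1-q(B(\rho_n))^2-Z(\rho_n)\le1+\delta/2.\qquad\square$$

## 3. Sections supported in a fixed compact set

**Proposition 3.** *Let $K\subset X$ be compact and let $\varepsilon>0$. Then w.h.p. every test section $f$ of $\rho_n$ supported in $K$ satisfies $\|df\|_X^2\ge(\lambda_0-\varepsilon)\|f\|_X^2$.*

*Proof.* Choose $\psi\in C_c^\infty(\widetilde X)$ with $\psi\ge0$ such that the function $\Psi=\sum_\gamma T_\gamma\psi$, viewed on $X$, satisfies
$$\Psi\le1\ \text{ on }X,\qquad\Psi=1\ \text{ near }K.$$
To obtain $\psi$, take a finite partition of unity near $K$ subordinate to evenly covered balls, lift each member to one sheet, and add the lifts.

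Let $\Omega\subset\widetilde X$ be a relatively compact open set containing $\operatorname{supp}\psi$. The deck action is properly discontinuous, so
$$m=\#\{\gamma:\gamma\Omega\cap\Omega\ne\varnothing\}$$
is finite. Each orbit meets $\Omega$ in at most $m$ points.

Fix $\delta>0$, to be chosen at the end. Let $H$ be the Sobolev space $H^1(\Omega)$ with the equivalent Hilbert norm
$$\|u\|_H^2=\int_\Omega\psi\,|du|^2+\delta\int_\Omega\big(|du|^2+|u|^2\big).\tag{3}$$
Let $(\rho,V)$ be any unitary representation. We view a finite sum $u=\sum_j u_j\otimes v_j\in H\otimes V$ as a $V$-valued function on $\Omega$. Its norm is again given by (3), and such sums are dense. No equivariance is imposed on $u$.

**Step 1: gluing.** For a compactly supported $V$-valued function or $1$-form $w$ on $\widetilde X$, the locally finite sum
$$Pw=\sum_\gamma\rho(\gamma)T_\gamma w$$
is equivariant. Define
$$Su=P(\psi u),\qquad Du=P(u\,d\psi).$$
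By the Leibniz rule, $d(Su)=P(\psi\,du)+Du$. Since $\Psi\le1$, Cauchy–Schwarz gives the pointwise bound
$$|P(\psi\,du)|^2\le\Big(\sum_\gamma T_\gamma\big(\psi|du|\big)\Big)^2\le\sum_\gamma T_\gamma\big(\psi|du|^2\big).$$
The integral of the right side over $X$ is $\int_\Omega\psi|du|^2\le\|u\|_H^2$. Hence
$$\|d(Su)\|_X\le\|u\|_H+\|Du\|_X.\tag{4}$$

**Step 2: a quadratic form with compact coefficients.** Unfolding the integral over $X$ gives
$$\|Pw\|_X^2=\int_{\widetilde X}\langle Pw,w\rangle=\sum_\gamma\int_{\widetilde X}\langle\rho(\gamma)T_\gamma w,w\rangle.\tag{5}$$
Let $J_0u=\psi u$ and $J_1u=u\,d\psi$. These operators map $H$ to the $L^2$ functions and the $L^2$ $1$-forms on $\widetilde X$, respectively. Both are compact by Rellich's lemma, because $\operatorname{supp}\psi$ is a compact subset of $\Omega$. Set
$$a_\gamma=\frac{\lambda_0}{1+\delta}\,J_0^*T_\gamma J_0-\frac1\delta\,J_1^*T_\gamma J_1,$$
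with adjoints taken for the norm (3). These operators on $H$ are compact and independent of $\rho$. They satisfy $a_\gamma^*=a_{\gamma^{-1}}$, and $a_\gamma=0$ unless $\gamma\Omega\cap\Omega\ne\varnothing$. By (5), the operator $A(\rho)=\sum_\gamma a_\gamma\otimes\rho(\gamma)$ satisfies
$$\langle A(\rho)u,u\rangle_H=\frac{\lambda_0}{1+\delta}\|Su\|_X^2-\frac1\delta\|Du\|_X^2.\tag{6}$$

**Step 3: the regular representation.** Let $\rho=\operatorname{reg}$, and let $u=\sum_g u_g\otimes e_g$ be a finite sum. Collecting the coefficient of each basis vector gives
$$Su=\sum_\gamma(T_\gamma h)\,e_\gamma,\qquad\text{where}\quad h=\sum_gT_{g^{-1}}(\psi u_g).$$
The function $h$ is compactly supported and lies in $H^1(\widetilde X)$. Unfolding gives $\|Su\|_X^2=\int_{\widetilde X}|h|^2$ and $\|d(Su)\|_X^2=\int_{\widetilde X}|dh|^2$. By (1), (4) and Cauchy–Schwarz,
$$\lambda_0\|Su\|_X^2\le\big(\|u\|_H+\|Du\|_X\big)^2\le(1+\delta)\Big(\|u\|_H^2+\frac1\delta\|Du\|_X^2\Big).$$
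By (6) and density, this says that $A(\operatorname{reg})\le1$. Lemma 2 now gives
$$A(\rho_n)\le1+\delta\qquad\text{w.h.p.}\tag{7}$$

**Step 4: equivariant functions pay no penalty.** Suppose that $A(\rho_n)\le 1+\delta$. Let $f$ be any test section of $\rho_n$ supported in $K$, and take $u=f|_\Omega$. Since $f$ is equivariant and $\Psi=1$ near $K$,
$$Su=\Psi f=f,\qquad Du=f\,d\Psi=0.$$
Also $\int_\Omega\psi|df|^2=\int_X\Psi|df|^2=\|df\|_X^2$, and $\Omega$ covers each point of $X$ at most $m$ times. So (6), (7) and (3) give
$$\frac{\lambda_0}{(1+\delta)^2}\|f\|_X^2\le\|u\|_H^2\le\|df\|_X^2+m\delta\big(\|df\|_X^2+\|f\|_X^2\big).$$
Rearranging,
$$\|df\|_X^2\ge\frac{\lambda_0(1+\delta)^{-2}-m\delta}{1+m\delta}\,\|f\|_X^2.\tag{8}$$
The number $m$ does not depend on $\delta$. Choose $\delta$, in terms of $m$, $\lambda_0$ and $\varepsilon$ only, so that the constant in (8) is at least $\lambda_0-\varepsilon$. $\square$

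## 4. The ends, and the proof of Theorem 1

**Lemma 4.** *For every finite-dimensional unitary representation, every test section $f$ supported in $X\setminus K_0$ satisfies $\|df\|_X^2\ge\lambda_0\|f\|_X^2$.*

*Proof.* Both sides are additive over the components of $X\setminus K_0$. So we may assume that $f$ is supported in one annulus $U\cong(\mathbb R/\mathbb Z)\times\mathbb R$. Let $U'$ be a component of the preimage of $U$ in $\widetilde X$. If $U'\to U$ has finite degree, apply (1) to $f|_{U'}$, extended by zero, and divide by the degree.

Otherwise $U'\cong\mathbb R^2$, and $U$ is its quotient by the isometry $(s,y)\mapsto(s+1,y)$. For an integer $N\ge1$, let
$$\chi_N(s)=\max\{0,\,1-\operatorname{dist}(s,[0,N])\}.$$
The function $\chi_N(s)f|_{U'}$, extended by zero, is compactly supported and Lipschitz on $\widetilde X$. It equals $f$ on $N$ full periods and vanishes outside these and the two adjacent periods. Thus (1) gives
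$$\lambda_0N\|f\|_X^2\le N\|df\|_X^2+2\int_U\big(|df|+|f|\,|ds|\big)^2.$$
The last integral is finite and independent of $N$. Divide by $N$ and let $N\to\infty$. $\square$

**Proof of Theorem 1.** We prove (2). Let $K_1$ be a compact neighbourhood of $K_0$, and define on $X$
$$\theta(x)=\min\big\{\pi/2,\ \sqrt\varepsilon\,\operatorname{dist}(x,K_1)\big\}.$$
This function is Lipschitz, with $|d\theta|^2\le\varepsilon$ almost everywhere. Since $X$ is complete, $K=\operatorname{supp}(\cos\theta)$ is compact. It does not depend on $n$ or $\phi$, so w.h.p. the conclusion of Proposition 3 holds for $K$ and $\varepsilon$. Assume that it does.

Given a test section $f$ of $\rho_n$, put $f_1=f\cos\theta$ and $f_2=f\sin\theta$. These are test sections supported in $K$ and in $X\setminus K_0$, respectively. By the Leibniz rule, almost everywhere
$$|f_1|^2+|f_2|^2=|f|^2,\qquad|df_1|^2+|df_2|^2=|df|^2+|f|^2|d\theta|^2.\tag{9}$$
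Apply Proposition 3 to $f_1$ and Lemma 4 to $f_2$:
$$\|df\|_X^2\ge(\lambda_0-\varepsilon)\|f_1\|_X^2+\lambda_0\|f_2\|_X^2-\varepsilon\|f\|_X^2\ge(\lambda_0-2\varepsilon)\|f\|_X^2.$$
This is (2), and Theorem 1 follows. $\blacksquare$

## 5. Two by-products

**Random unitary bundles.** The proof of (2) used only that the $\rho_n$ are finite-dimensional unitary representations satisfying (SC). Collins and Male [CM] proved (SC) when the free generators are sent to independent Haar-distributed elements of $\mathbf U(n)$. So, for $X$ as in Theorem 1, the Laplacian on the associated random flat bundle has w.h.p. no spectrum below $\lambda_0-\varepsilon$. Zargar [Za] proved this for finite-area hyperbolic surfaces, and Moy [Mo, §1.1] anticipated the extension to pinched negative curvature.

**Arbitrary complete manifolds.** Write $\lambda_{\rm ess}(M)$ for the bottom of the essential spectrum of $M$, with the value $+\infty$ if that spectrum is empty.

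**Theorem 5.** *Let $M$ be a complete connected Riemannian manifold, and let $\mu=\min\{\lambda_0(\widetilde M),\lambda_{\rm ess}(M)\}$. Let $\rho_n$ be random finite-dimensional unitary representations of $\pi_1(M)$ satisfying (SC). Then for every $\varepsilon>0$, w.h.p. all test sections of $\rho_n$ satisfy*
$$\|df\|_M^2\ge(\mu-2\varepsilon)\|f\|_M^2.$$

*Proof.* Given (SC), Lemma 2 and Proposition 3 use neither the dimension nor the freeness of the group. If $M$ is compact, take $K=M$ in Proposition 3.

Otherwise we use the decomposition principle [DL]: $\lambda_{\rm ess}(M)$ is the supremum, over compact sets $K_0$, of the bottom of the Dirichlet spectrum of $M\setminus K_0$. Choose a nonempty compact $K_0$ for which this bottom is at least $\mu-\varepsilon$. A test section supported in $M\setminus K_0$ then satisfies
$$\|df\|_M^2\ge\int_M\big|d|f|\big|^2\ge(\mu-\varepsilon)\|f\|_M^2.$$
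Use this in place of Lemma 4 in the proof of (2). $\square$

Applied to permutation representations, with the reduction in §2, Theorem 5 gives the spectral stability theorem for random covers of [BMP, §1] without its lower bound on the Ricci curvature.
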